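\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sh}[1]{{#1}^{\sharp}}
\newcommand{\tm}{\tilde m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pr}{p^{\mathrm{res}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A criterion for logarithmic decay in cubic derivative Schr\"odinger systems with arbitrary masses}
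\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study systems of cubic derivative nonlinear Schr\"odinger equations on the line, with no relation among the masses and no restriction on the cubic terms. We give a necessary and sufficient condition for small solutions to be global and to obey the $(t\log t)^{-1/2}$ decay estimate, which Li and Sunagawa obtained under mass resonance and a dissipativity assumption. It consists of a null condition on the terms of total mass zero and the asymptotic stability of two systems of ordinary differential equations.

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------
This paper is about small solutions of
\begin{equation}\label{nls}
\left\{\begin{array}{ll}
\cL_{m_j}u_j=F_j(u,\pa_xu), & t>0,\ x\in\R,\ j=1,\ldots,N,\\
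u_j(0,x)=\varphi_j(x), & x\in\R,\ j=1,\ldots,N.
\end{array}\right.
\end{equation}
Here $\cL_m=i\pa_t+\frac1{2m}\pa_x^2$, the masses $m_j$ are non-zero real numbers, and each $F_j$ is a homogeneous polynomial of degree three in $u$, $\pa_xu$ and their complex conjugates. We ask for which masses and nonlinearities the small solutions decay faster than free waves by the factor $(\log t)^{-1/2}$.

For the single equation $\cL_1u=\lambda|u|^2u$ with $\im\lambda<0$, this gain was found by Shimomura \cite{Shim}. It was extended to gauge invariant derivative nonlinearities in \cite{HNS}, and to systems without derivatives in \cite{KLS}, \cite{Kim}. Li and Sunagawa \cite{LS} treated derivative systems. Assign the mass $m_k$ to $u_k$ and $\pa_xu_k$, the mass $-m_k$ to their conjugates, and to a product the sum of the masses of its factors. Their first hypothesis is the mass resonance condition:
\begin{itemize}
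\item[(a)] For each $j$, every monomial of $F_j$ has mass $m_j$.
\end{itemize}
Their second hypothesis is that the symbol of $F$ strictly dissipates a positive Hermitian form. Under these two, they proved that data of small size $\eps$ give global solutions with
\begin{equation}\label{logdecay}
\|u(t)\|_{L^\infty}\le\frac{C\eps}{\sqrt{(1+t)\{1+\eps^2\log(2+t)\}}}.
\end{equation}
Let us review what is known when one of the hypotheses is dropped.
\begin{itemize}
\item[(i)] Keeping mass resonance, Katayama and Sakoda \cite{KS} replaced the Hermitian form by a boundedness assumption on the solutions of the reduced ordinary differential equation, and obtained global existence and asymptotics. Further types of behavior are described in \cite{KMSU}, \cite{Mas} and the survey \cite{LNSS}.
\item[(ii)] Without (a), the operator $x+\frac{it}{m}\pa_x$ no longer obeys the Leibniz rule on the nonlinearity. Non-resonant terms carrying a derivative have been handled for single equations (see \cite{SS} and its references) and for a class of systems \cite{LS2}. Those without a derivative, such as $u^3$, $|u|^2\overline u$ and $\overline u^3$, are excluded there. For single equations containing them, Hayashi and Naumkin \cite{HN1}, \cite{HN2}, \cite{Nau} constructed global solutions under restrictions on the data or the coefficients. For arbitrary small data and coefficients, Murphy and Pusateri \cite{MP} proved decay up to the time $\exp(c/\eps^2)$.
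\end{itemize}

Our aim is to remove both hypotheses and to determine all systems \eqref{nls} for which \eqref{logdecay} holds. The picture behind the answer is as follows. A non-resonant term acts on the frequency $\xi$ with a factor $t^{-1}e^{i\omega t\xi^2}$, $\omega\ne0$, which does not oscillate before the time $\xi^{-2}$. A low frequency therefore follows one ordinary differential equation up to that time, and another one afterwards. Terms of mass zero are exceptional: they destroy even the free decay rate unless their symbol vanishes.

%------------------------------------------------------------------
\section{Main Results}
%------------------------------------------------------------------
As in \cite{LS}, we put $\sh z=(z_1,\ldots,z_N,\overline{z_1},\ldots,\overline{z_N})$ for $z\in\C^N$, and $\tm_k=m_k$, $\tm_{N+k}=-m_k$ for $1\le k\le N$. After collecting like terms, we write
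\[
F_j=\sum C_{j,k_1,k_2,k_3}^{l_1,l_2,l_3}\prod_{a=1}^3\pa_x^{l_a}\sh u_{k_a}
\qquad(1\le k_a\le 2N,\ l_a\in\{0,1\}).
\]
The symbol of the part of $F_j$ of mass $\mu$ is
\[
p_j^{\mu}(\xi;Y)=\sum_{\tm_{k_1}+\tm_{k_2}+\tm_{k_3}=\mu}
C_{j,k_1,k_2,k_3}^{l_1,l_2,l_3}\prod_{a=1}^3(i\tm_{k_a}\xi)^{l_a}\sh Y_{k_a},
\qquad(\xi,Y)\in\R\times\C^N.
\]
With $c(m,\mu)=|m/\mu|^{1/2}e^{i\frac\pi4(\sgn\mu-\sgn m)}$, we define
\[
\pr_j(\xi;Y)=p_j^{m_j}(\xi;Y),\qquad q_j(Z)=\sum_{\mu\ne0}c(m_j,\mu)\,p_j^\mu(0;Z).
\]
The two ordinary differential equations mentioned above are
\begin{align}
i\pa_\tau Y&=\pr(\xi;Y),\label{odeY}\\
i\pa_\tau Z&=q(Z).\label{odeZ}
\end{align}
We use the following conditions. In those concerning \eqref{odeY} or \eqref{odeZ}, every solution is required to exist for all $\tau\ge0$, and the constants may depend neither on the solution nor on $\xi\in\R$.
\begin{itemize}
\item[(N)] $p_j^0(\xi;Y)$ vanishes identically for each $j$.
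\item[(R$_0$)] For some $n\ge0$, the solutions of \eqref{odeY} satisfy $|Y(\tau)|\le C\jb\xi^n|Y(0)|$, where $\jb\xi=\sqrt{1+\xi^2}$.
\item[(R$_1$)] The solutions of \eqref{odeY} satisfy $|Y(\tau)|\le C\tau^{-1/2}$.
\item[(R$_2$)] The solutions of \eqref{odeY} satisfy $|Y(\tau)|\le C\jb\xi^{-1}\tau^{-1/2}$.
\item[(Z$_0$)] The solutions of \eqref{odeZ} satisfy $|Z(\tau)|\le C|Z(0)|$.
\item[(Z$_1$)] Every solution of \eqref{odeZ} tends to $0$ as $\tau\to+\infty$.
\item[(a$'$)] For each $j$, every monomial of $F_j$ without derivatives has mass $m_j$.
\end{itemize}
Let $\|\varphi\|_{H^{2,1}}=\|\jb x\varphi\|_{H^2}$, and $\|\varphi\|_{(s)}=\|\varphi\|_{H^s}+\|\varphi\|_{H^{2,1}}$ for an integer $s\ge3$. For $\theta\in\{0,1\}$, the decay property under study is:
\begin{itemize}
\item[(D$_\theta^s$)] There are $\eps_0,C>0$ such that, whenever $\eps:=\|\varphi\|_{(s)}\le\eps_0$, the problem \eqref{nls} has a unique solution $u\in C([0,\infty);H^3\cap H^{2,1})$, and
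\[
\|u(t)\|_{L^\infty}\le\frac{C\eps}{\sqrt{(1+t)\{1+\theta\eps^2\log(2+t)\}}},\qquad t\ge0.
\]
\end{itemize}
Thus $\theta=1$ means \eqref{logdecay}, and $\theta=0$ means decay at the free rate. Let $d\in\{0,1,2,3\}$ be the degree of $\pr$ in $\xi$, with $d=0$ if $\pr=0$. Our main theorem is the following.

\begin{thm}\label{thm_main}
Let the non-zero masses and the cubic nonlinearity be arbitrary, and let $s\ge3+d$. Then {\rm(D$_1^s$)} holds if and only if {\rm(N)}, {\rm(R$_1$)} and {\rm(Z$_1$)} hold.
\end{thm}

It is a consequence of the next two theorems, which also cover the free rate.

\begin{thm}\label{thm_suff}
Assume {\rm(N)}, {\rm(R$_0$)}, and at least one of {\rm(Z$_1$)} and {\rm(a$'$)}. Let $s\ge3+2n$. Then {\rm(D$_0^s$)} holds, and the solutions satisfy $\|u(t)\|_{L^2}\le C\eps$. If in addition {\rm(R$_1$)} holds, then {\rm(D$_1^s$)} holds and $\|u(t)\|_{L^2}\to0$ as $t\to+\infty$. If {\rm(R$_2$)} holds, then also $\|u(t)\|_{L^2}\le C\eps\{1+\eps^2\log(2+t)\}^{-1/2}$.
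\end{thm}

\begin{thm}\label{thm_nec}
Let $\theta\in\{0,1\}$. If {\rm(D$_\theta^s$)} holds for some $s\ge3$, then {\rm(N)}, {\rm(R$_\theta$)} and {\rm(Z$_\theta$)} hold.
\end{thm}

One might expect the three necessary conditions to be sufficient for $\theta=0$ as well. This is true under (a$'$) for large $s$, by Theorem~\ref{thm_suff}, but false in general.

\begin{thm}\label{thm_counter}
The system
\begin{equation}\label{counter}
\cL_{1/6}u_1=0,\qquad \cL_1u_2=\bigl(\sqrt{4/3}\,u_1^2+\sqrt{2/3}\,\overline{u_1}^2\bigr)u_2
\end{equation}
satisfies {\rm(N)}, {\rm(R$_0$)} and {\rm(Z$_0$)}, but {\rm(D$_0^s$)} fails for every $s\ge3$.
\end{thm}

\begin{rmk}
The conditions (b$_0$), (b$_1$), (b$_2$) of \cite{LS} say that, for a positive Hermitian matrix $A$ and some $c>0$, the quantity $\im\jb{\pr(\xi;Y),AY}_{\C^N}$ is at most $0$, $-c|Y|^4$, $-c\jb\xi^2|Y|^4$, respectively. Differentiating $\jb{Y,AY}_{\C^N}$ shows that (b$_k$) implies (R$_k$), and (R$_0$) with $n=0$. Also (a) implies (N) and (a$'$). Hence Theorem~\ref{thm_suff} contains Theorems 2.1--2.3 of \cite{LS}, with the same data space $H^3\cap H^{2,1}$.
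\end{rmk}

\begin{rmk}
The failure of (D$_\theta^s$) is the failure of a uniform estimate; we do not claim blow-up. We do not know whether $s\ge3+d$ can always be lowered to $s\ge3$ in Theorem~\ref{thm_main}. For the free rate, we have no criterion in the borderline case where (Z$_0$) holds while (Z$_1$) and (a$'$) both fail.
\end{rmk}

\begin{ex}
The model system of \cite{Kim}, \cite{LS} is
\[
\cL_{m_1}u_1=\lambda_1|u_1|^2u_1+\nu_1\overline{u_1}^2u_2,\qquad
\cL_{m_2}u_2=\lambda_2|u_2|^2u_2+\nu_2u_1^3,
\]
with $\im\lambda_j<0$ and $\nu_1\nu_2>0$. There \eqref{logdecay} is proved for $m_2=3m_1$. For all masses, $\pr$ satisfies (b$_1$) with a diagonal $A$. If $m_2\ne2m_1$, then $q$ is obtained from $F$ by multiplying $\nu_1$ by $c(m_1,m_2-2m_1)$ and $\nu_2$ by $c(m_2,3m_1)$. The product of these two factors is positive when $m_2/m_1\notin[0,2]$, and then $q$ satisfies (b$_1$) too. So (D$_1^3$) holds for all $m_2/m_1\notin[0,2]$. If $m_2=2m_1$, then (N) fails, and with it the free decay estimate, however strong the dissipation is.
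\end{ex}

\begin{ex}
Let $N=1$ and $m_1=1$. All masses are odd, so (N) holds. We have $\pr=\nu(\xi)|Y|^2Y$ with a polynomial $\nu$. The condition (R$_0$) means $\im\nu\le0$, and we can then take $n=0$. The condition (R$_1$) means $\sup\im\nu<0$. If $F(u,0)=\lambda_0|u|^2u+\lambda_1u^3+\lambda_2|u|^2\overline u+\lambda_3\overline u^3$, then \eqref{odeZ} for $Z=re^{i\vartheta}$ reads
\[
r'=r^3\im g(\vartheta),\quad \vartheta'=-r^2\re g(\vartheta),\quad
g(\vartheta)=\lambda_0+\frac{\lambda_1}{\sqrt3}e^{2i\vartheta}-i\lambda_2e^{-2i\vartheta}-\frac{i\lambda_3}{\sqrt3}e^{-4i\vartheta}.
\]
In the time variable $\int r^2d\tau$, the angle either converges to a zero of $\re g$ or rotates periodically. Therefore (D$_1^3$) holds if and only if $\sup\im\nu<0$ and one of the following is true:
\begin{itemize}
\item $\re g$ has zeros, and $\im g<0$ at each of them;
\item $\re g$ has no zeros, and $\int_0^{2\pi}\im g/|\re g|\,d\vartheta<0$.
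\end{itemize}
For instance, $F=2\re(u^2)u-ik|u|^2u$ satisfies $\im(F\overline u)=-k|u|^4$. Here $\im g=-k\pm1/\sqrt3$ at the zeros of $\re g$. So \eqref{logdecay} holds exactly when $k>1/\sqrt3$, and the free decay estimate fails when $k<1/\sqrt3$.
\end{ex}

Section~\ref{sec_prelim} introduces a family of norms and proves two lemmas on ordinary differential equations. Section~\ref{sec_smooth} contains the energy estimates. In Section~\ref{sec_apriori} we reduce \eqref{nls} to \eqref{odeY} and \eqref{odeZ}, assuming only (N). The theorems are proved in Section~\ref{sec_proof}, and the linear estimate of Section~\ref{sec_smooth} in the appendix. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$.

%------------------------------------------------------------------
\section{Preliminaries}\label{sec_prelim}
%------------------------------------------------------------------
For $\mu\in\R$ we set $\Gamma_\mu=t\pa_x-i\mu x$. This is a multiple of $x+\frac{it}\mu\pa_x$ if $\mu\ne0$, but it also makes sense for $\mu=0$. We have
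\[
\Gamma_{\mu+\nu}(fg)=(\Gamma_\mu f)g+f\,\Gamma_\nu g,\qquad
\overline{\Gamma_\mu f}=\Gamma_{-\mu}\overline f,\qquad[\pa_x,\Gamma_\mu]=-i\mu.
\]
Let $\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)dx$. For $\mu\ne0$ we define unitary operators on $L^2$ by
\[
\cG_\mu f(\xi)=|\mu|^{1/2}e^{-i\frac\pi4\sgn\mu}e^{i\mu t\xi^2/2}\hat f(\mu\xi),\qquad
\cV_\mu f(\xi)=\sqrt t\,e^{-i\mu t\xi^2/2}f(t\xi),
\]
the second one for $t>0$ only. Direct computation gives $\overline{\cG_\mu f}=\cG_{-\mu}\overline f$ and
\begin{gather}
\cG_\mu\pa_x=i\mu\xi\,\cG_\mu,\qquad\cG_\mu\Gamma_\mu=\pa_\xi\cG_\mu,\qquad\cG_\mu\cL_\mu=i\pa_t\cG_\mu,\label{inter}\\
\cG_mf(\xi)=c(m,\mu)\,e^{i\omega t\xi^2}(\cG_\mu f)\Bigl(\frac{m\xi}\mu\Bigr),\qquad\omega=\frac m2\Bigl(1-\frac m\mu\Bigr).\label{change}
\end{gather}

We shall need norms that give little weight to the region $|\xi|\ll\lambda$. For $t>0$, put $[g]=\|\xi g\|_2+t^{-1}\|\pa_\xi g\|_2$. The inequality $\|g\|_2^2\le2\|\xi g\|_2\|\pa_\xi g\|_2$ and \eqref{inter} show that
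\begin{equation}\label{uncert}
\|g\|_2\le t^{1/2}[g],\qquad[\cG_\mu f]\simeq\|\pa_xf\|_2+t^{-1}\|xf\|_2.
\end{equation}
We use the associated $K$-functional of real interpolation:
\[
\|g\|_{t,\lambda}=\inf_{g=g_0+g_1}\bigl(\|g_0\|_2+\lambda^{-1}[g_1]\bigr)\quad(\lambda>0),\qquad\|g\|_{t,0}=\|g\|_2.
\]
It is non-increasing in $t$ and at most $\|g\|_2$.

\begin{lem}\label{lem_point}
If $\mu\ne0$, $f,\Gamma_\mu f\in L^2$ and $|\xi|\ge\lambda\ge0$, then
\[
|\cV_\mu f(\xi)-\cG_\mu f(\xi)|\le Ct^{-1/4}\|\cG_\mu\Gamma_\mu f\|_{t,\lambda}.
\]
\end{lem}

\begin{proof}
By Fourier inversion, $\cV_\mu f$ is the convolution of $g=\cG_\mu f$ with the Fresnel kernel $(|\mu|t/2\pi)^{1/2}e^{i\frac\pi4\sgn\mu}e^{-i\mu t\xi^2/2}$. This kernel has integral $1$, and its integral over $(y,\infty)$ is $O(\jb{\sqrt ty}^{-1})$ for $y\ge0$. Integrating by parts on each side of $\xi$, we get
\[
|\cV_\mu f(\xi)-g(\xi)|\le C\int\frac{|\pa g(\xi')|}{\jb{\sqrt t(\xi-\xi')}}\,d\xi'.
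\]
Let $\pa g=g_0+g_1$. By the Schwarz inequality, $g_0$ contributes at most $Ct^{-1/4}\|g_0\|_2$; this settles the case $\lambda=0$. Since $|\xi|\le|\xi'|+t^{-1/2}\jb{\sqrt t(\xi-\xi')}$, the contribution of $g_1$ multiplied by $|\xi|$ is at most $C(t^{-1/4}\|\xi g_1\|_2+t^{-1/2}\|g_1\|_1)$. Finally, $\|g_1\|_1\le C\|g_1\|_2^{1/2}\|\xi g_1\|_2^{1/2}\le Ct^{1/4}[g_1]$.
\end{proof}

From now on we write
\[
\zeta=\sqrt t\,\xi,\qquad h=\frac1{\sqrt t\,\jb\zeta},\qquad
M_\phi g(\xi)=\int_0^1\phi(y)\,g(\xi+yh)\,dy\quad(\phi\in L^\infty(0,1)).
\]
The length $h$ is the local wavelength of $e^{it\xi^2}$.

\begin{lem}\label{lem_op}
The following operators are bounded for $\|\cdot\|_{t,\lambda}$, uniformly in $t>0$ and $\lambda\ge0$: multiplication by $a(\zeta)e^{i\omega\zeta^2}$ with $a\in W^{1,\infty}$ and $\omega\in\R$; a fixed dilation; and $M_\phi$. Moreover, for $\mu,\nu\ne0$ and $\mu'\in\R$,
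\[
\|\cG_\mu(wf)\|_{t,\lambda}\le C\bigl(\|w\|_\infty+t^{-3/4}\|\Gamma_{\mu'}w\|_2\bigr)\|\cG_\nu f\|_{t,\lambda}.
\]
\end{lem}

\begin{proof}
It suffices to check each bound for $\|\cdot\|_2$ and for $[\,\cdot\,]$. The first two follow from \eqref{uncert}. For $M_\phi$ we also use that $h\le t^{-1/2}$ and that the derivative of $\xi\mapsto\xi+yh$ lies in $[\frac12,\frac32]$. The last bound follows from \eqref{uncert}, the identity
\[
\pa_x(wf)=w\,\pa_xf+i\mu't^{-1}xwf+t^{-1}(\Gamma_{\mu'}w)f,
\]
and $\|f\|_\infty\le\|f\|_2^{1/2}\|\pa_xf\|_2^{1/2}\le Ct^{1/4}[\cG_\nu f]$.
\end{proof}

We turn to the ordinary differential equations. Both are invariant under the scaling $Y(\tau)\mapsto aY(a^2\tau)$, $a>0$. Non-zero solutions of \eqref{odeY} satisfy
\begin{equation}\label{crude}
\bigl|\pa_\tau|Y|^{-2}\bigr|\le C\jb\xi^d.
\end{equation}

\begin{lem}\label{lem_R}
{\rm(R$_1$)} implies {\rm(R$_0$)} with $n=d/2$.
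\end{lem}

\begin{proof}
By \eqref{crude}, $|Y(\tau)|\le2|Y(0)|$ for $\tau\le c\jb\xi^{-d}|Y(0)|^{-2}$. For larger $\tau$ we use (R$_1$).
\end{proof}

For $0<\eps\le1/4$ and $\theta\in\{0,1\}$, let
\[
\eta(t)=\eps\quad(0\le t\le1),\qquad\eta(t)=\eps(1+\theta\eps^2\log t)^{-1/2}\quad(t\ge1).
\]
For $t\ge1$ we have $t\eta'=-\theta\eta^3/2$. So $t^{1/16}\eta$ is non-decreasing, and $\eps t^{-1/16}\le\eta\le\eps$.

\begin{lem}\label{lem_Z}
Assume {\rm(Z$_1$)}. If $z\in C^1([1,T];\C^N)$ satisfies $|z(1)|\le C_0\eps$ and
\[
|it\pa_tz-q(z)|\le C_0(\eta^3+\eps t^{-1/8}),
\]
then $|z|\le C\eta$ on $[1,T]$, where $C$ depends only on $q$ and $C_0$.
\end{lem}

\begin{proof}
We first construct a homogeneous Lyapunov function in the classical way (cf.\ \cite{Ros}). Let $\Phi_\tau$ be the flow of \eqref{odeZ}. By compactness, the solutions starting on $|Z|=1$ reach $|Z|=1/2$ within a uniform time and are uniformly bounded until then. Scaling and iteration give $|\Phi_\tau Z|\le C|Z|(1+|Z|^2\tau)^{-1/2}$. By the Gronwall lemma, the differential of $\Phi_\tau$ at $Z$ then has norm at most $(1+|Z|^2\tau)^C$. Hence, for large $k$,
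\[
V(Z)=\Bigl(\int_0^\infty|\Phi_\tau Z|^kd\tau\Bigr)^{1/(k-2)}
\]
is positive and $C^1$ for $Z\ne0$, and homogeneous of degree one. The derivative of $V^{k-2}$ along the flow is $-|Z|^k$. It follows that, wherever $z\ne0$,
\[
t\pa_tV(z)\le-cV(z)^3+C_1(\eta^3+\eps t^{-1/8})
\]
with $c>0$. The function $\Psi=L\eta-8C_1\eps t^{-1/8}$ satisfies $\Psi\ge(L-8C_1)\eta$ and $t\Psi'\ge-L\eta^3/2+C_1\eps t^{-1/8}$. If $L$ is large, then $V(z(1))<\Psi(1)$, and $\pa_tV(z)<\Psi'$ wherever $V(z)=\Psi$. Thus $V(z)<\Psi\le L\eta$.
\end{proof}

%------------------------------------------------------------------
\section{Smoothing effect}\label{sec_smooth}
%------------------------------------------------------------------
No structural condition is assumed in this section. Let $u\in C([0,T];H^3\cap H^{2,1})$ be a solution of \eqref{nls} such that
\begin{equation}\label{small}
\sup_{0\le t\le T}\bigl(\|u(t)\|_{H^1}+\|u(t)\|_{W^{1,\infty}}\bigr)\le\eps_*,
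\end{equation}
where $\eps_*>0$ is a small constant depending only on the system. Let $Q_{jk}$ be the partial derivative of $F_j$ with respect to $\pa_x\sh u_k$, evaluated at $(u,\pa_xu)$. The following variant of the smoothing estimates in \cite{HNP}, \cite{LS} is proved in the appendix.

\begin{lem}\label{lem_lin}
If $v\in L^\infty(0,T;L^2)$ and $f\in L^1(0,T;L^2)$ satisfy $\cL_{m_j}v_j=\sum_kQ_{jk}\pa_x\sh v_k+f_j$ for $1\le j\le N$, then
\[
\|v(t)\|_2\le C\|v(0)\|_2+C\int_0^t\bigl(\|u\|_{W^{2,\infty}}^2\|v\|_2+\|f\|_2\bigr)dt'.
\]
\end{lem}

We combine it with the dilation operator $P=x\pa_x+2t\pa_t$. The use of $P$ for non-resonant terms is due to Hayashi and Naumkin; see \cite{LS2}. By the equation,
\begin{equation}\label{PJ}
Pu_j=\frac i{m_j}\Gamma_{m_j}\pa_xu_j-2itF_j\in C([0,T];H^1).
\end{equation}

\begin{lem}\label{lem_energy}
If $\varphi\in H^s\cap H^{2,1}$ with an integer $s\ge3$, then
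\[
\|u(t)\|_{H^s}+\|Pu(t)\|_{H^1}\le C\|\varphi\|_{(s)}\exp\Bigl(C\int_0^t\|u\|_{W^{2,\infty}}^2dt'\Bigr).
\]
\end{lem}

\begin{proof}
Write $\pa_x^rF_j=\sum_kQ_{jk}\pa_x^{r+1}\sh u_k+f_{j,r}$. We first check that $u\in L^\infty(0,T;H^s)$. Suppose $u\in L^\infty(0,T;H^r)$ with $3\le r<s$. Then $f_{j,r}$ is a sum of terms $a\,\pa_x^l\sh u_k$ with $l\le r$ and $a\in L^\infty(0,T;H^1)$. Let $\Lambda=(1-b\pa_x)^{-1}$, $0<b\le1$. From $y=\Lambda y-b\pa_x\Lambda y$ and $\|b\pa_x\Lambda\|_{L^2\to L^2}\le1$ we get
\[
\Lambda(Q\pa_xy)=Q\Lambda\pa_xy+b\Lambda\bigl((\pa_xQ)\Lambda\pa_xy\bigr),\qquad
\|\pa_x\Lambda(ay)\|_2\le C\|a\|_{H^1}(\|y\|_2+\|\pa_x\Lambda y\|_2).
\]
So Lemma~\ref{lem_lin} applies to $v=\Lambda\pa_x^{r+1}u$, with $\|f\|_2\le C_u(1+\|v\|_2)$ uniformly in $b$. Letting $b\to0$ gives $u\in L^\infty(0,T;H^{r+1})$.

In each term of $f_{j,s}$, either all $s$ derivatives fall on a factor $\sh u_k$, or at least two factors are differentiated. In the second case we apply the Gagliardo--Nirenberg--Moser inequality of total order $s-2$ to $u$, $\pa_xu$, $\pa_x^2u$. This gives $\|f_{j,s}\|_2\le C\|u\|_{W^{2,\infty}}^2\|u\|_{H^s}$. Next,
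\[
\cL_{m_j}Pu_j=(P+2)F_j=\sum_k\Bigl(Q_{jk}\pa_x(P\sh u_k-\sh u_k)+\frac{\pa F_j}{\pa\sh u_k}P\sh u_k\Bigr)+2F_j.
\]
The $L^2$ norm of the right-hand side is at most $C\|u\|_{W^{2,\infty}}^2(\|Pu\|_{H^1}+\|u\|_{H^2})$. The same holds for its $x$-derivative after removing $\sum_kQ_{jk}\pa_x^2P\sh u_k$. We now use the usual $L^2$ estimate for $u$ and $Pu$, Lemma~\ref{lem_lin} for $\pa_x^su$ and $\pa_xPu$, and the Gronwall lemma.
\end{proof}

%------------------------------------------------------------------
\section{A priori estimate}\label{sec_apriori}
%------------------------------------------------------------------
Fix $s\ge3$ and $\theta\in\{0,1\}$. Let $u\in C([0,T];H^3\cap H^{2,1})$ solve \eqref{nls} with $\|\varphi\|_{(s)}=\eps>0$. Its profile $\alpha_j=\cG_{m_j}u_j$ satisfies $i\pa_t\alpha_j=\cG_{m_j}F_j$. We put
\begin{align*}
B(t)&=(1+t)^{-1/4}\sum_j\bigl(\|u_j(t)\|_{H^3}+\|\Gamma_{m_j}u_j(t)\|_{H^2}\bigr),\\
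E(T)&=\sup_{0\le t\le T}\Bigl(B(t)+\|\jb\xi^2\alpha(t)\|_\infty+\frac\eps{\eta(t)}\|\alpha(t)\|_\infty\Bigr).
\end{align*}
The growth $t^{1/4}$ allowed here is the scale-invariant one, as in \cite{MP}. We set $\iota=0$ if (a$'$) holds and $\iota=1$ otherwise, and
\[
\kappa=\frac{s+1}2\ge2,\qquad
t_\xi=|\xi|^{-2}\quad(0<|\xi|\le1),\qquad t_\xi=|\xi|^{8\kappa}\quad(|\xi|\ge1).
\]

\begin{prp}\label{prp}
Assume {\rm(N)}. There are $\eps_1,C>0$, independent of $T$ and $u$, such that $\eps\le\eps_1$ and $E(T)\le\eps^{2/3}$ imply the following for $t\le T$.
\begin{itemize}
\item[\rm(i)] $B(t)\le C\eps$. If $t\ge1$, then $t^{-1/4}\|\pa_\xi\alpha(t)\|_2\le C(\eps t^{-1/8}+\eps\eta(t))$.
\item[\rm(ii)] $|\alpha(t,\xi)|\le C\eps\jb\xi^{-\kappa}$ if $t\le1$, and also if $|\xi|\ge1$ and $t\le t_\xi$.
\item[\rm(iii)] $|it\pa_t\alpha(t,0)-q(\alpha(t,0))|\le C(\eps^2t^{-1/8}+\iota\eps^{1/3}\eta(t)^3)$ if $t\ge1$.
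\item[\rm(iv)] Let $\xi\ne0$ and $t_\xi\le t_1\le T$. There is a solution $Y$ of \eqref{odeY} on $[0,\log(t_1/t_\xi)]$ with final value $\alpha(t_1,\xi)$ such that
\[
|\alpha(t,\xi)-Y(\log(t/t_\xi))|\le C\eps\,\eta(t_\xi)\jb\xi^{-\kappa},\qquad t_\xi\le t\le t_1.
\]
Under {\rm(a$'$)} this also holds for $\xi=0$, with $t_\xi$ replaced by $1$.
\end{itemize}
\end{prp}

The proof takes up the rest of this section. We write $\delta=\eps^{2/3}$, so that $\delta^3=\eps^2$, and $\gamma=1/(16\kappa)$.

\subsection{$L^2$-estimates}
The assumption $E(T)\le\delta$ gives
\[
\|u(t)\|_{H^1}\le C\delta,\qquad\|u(t)\|_{W^{2,\infty}}\le C\delta(1+t)^{-1/2}.
\]
For the second bound we use Lemma~\ref{lem_point} with $\lambda=0$ if $t\ge1$, and the Sobolev inequality if $t\le1$. For small $\eps$, Lemma~\ref{lem_energy} and \eqref{PJ} now yield
\begin{equation}\label{high}
\|u(t)\|_{H^s}+\sum_j\|\pa_x\Gamma_{m_j}u_j(t)\|_{H^1}\le C\eps(1+t)^\gamma.
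\end{equation}
For $t\le1$ we have $\|\Gamma_{m_j}F_j\|_2\le C\delta^3$, hence $\|\Gamma_{m_j}u_j\|_2\le C\eps$ and $\|\alpha\|_\infty\le C\eps$. For $|\xi|\ge1$ and all $t\le T$,
\[
|\alpha(t,\xi)|^2\le2\|\alpha\|_{L^2(|\xi'|\ge|\xi|)}\|\pa_\xi\alpha\|_{L^2(|\xi'|\ge|\xi|)}\le C\eps^2(1+t)^{2\gamma}|\xi|^{-2\kappa-1}.
\]
Since $t_\xi^{2\gamma}=|\xi|$, this proves (ii). It remains, for (i), to bound $\|\Gamma_{m_j}u_j\|_2=\|\pa_\xi\alpha_j\|_2$ for $t\ge1$.

\subsection{Estimates for $\pa_\xi\alpha_j$}
Let $1\le t\le T$ and $0\le\lambda\le1$. The constants below do not depend on $\lambda$. We set
\begin{gather*}
X_\lambda(t)=\sum_j\|\pa_\xi\alpha_j(t)\|_{t,\lambda}+\eps t^\gamma,\\
D(t)=\iota\eps^{-1}\eta^3+\eps^2t^{-1/8}+\delta^2t^{-1/4}X_0,\qquad
f_\lambda(t)=D\,t^{1/4}(1+t\lambda^2)^{-1/8}.
\end{gather*}
By a \emph{factor} we mean a function $w=\pa_x^l\sh u_k$ with $l\le2$; its mass is $\tm_k$. We omit the index of $\Gamma$, $\cG$, $\cV$ or $\cL$ when it is the mass of the function acted on. Thus $\cG w=(i\tm_k\xi)^l\sh\alpha_k$. By $E(T)\le\delta$ and \eqref{high}, every factor satisfies
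\[
\|\cG w\|_\infty+t^{1/2}\|w\|_\infty+t^{-1/4}\|\Gamma w\|_2\le C\delta,\qquad\|\cG\Gamma w\|_{t,\lambda}\le CX_\lambda.
\]
Hence Lemma~\ref{lem_op} gives, for $r\in\{3,5\}$ and any fixed $\nu\ne0$,
\begin{equation}\label{multi}
\bigl\|t^{(r-1)/2}\cG_\nu\bigl((\Gamma w_1)w_2\cdots w_r\bigr)\bigr\|_{t,\lambda}\le C\delta^2X_\lambda.
\end{equation}
Suppose that $G=w_1\cdots w_r$ has non-zero mass. Then $t^{(r-1)/2}\cV G=\prod_a\cV w_a$. Applying Lemma~\ref{lem_point} to $G$ and to each factor, we obtain
\begin{equation}\label{product}
\Bigl|t^{(r-1)/2}\cG G(\xi)-\prod_{a=1}^r\cG w_a(\xi)\Bigr|\le C\delta^2t^{-1/4}X_\lambda\qquad(|\xi|\ge\lambda).
\end{equation}
The monomials of $F_j$ of mass $m_j$ will be covered by \eqref{multi} and \eqref{product}. The next two lemmas deal with the others.

\begin{lem}\label{lem_null}
The part $F_j^0$ of $F_j$ of mass zero satisfies
\[
\|t\,\cG_{m_j}F_j^0\|_\infty\le C\eps^2t^{-1/4},\qquad
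\|t\,\pa_\xi\cG_{m_j}F_j^0\|_{t,\lambda}\le C(\delta^2X_\lambda+\eps^2).
\]
\end{lem}

\begin{proof}
Expand $F_j^0$ in the monomials $\prod_a(\tm_{k_a}^{-1}\pa_x)^{l_a}\sh u_{k_a}$ with $k_1\le k_2\le k_3$. By (N), the coefficients with given $(k_1,k_2,k_3)$ and given $l_1+l_2+l_3$ add up to zero. Two distinct elements of $\{0,1\}^3$ with the same sum differ by a transposition. So $F_j^0$ is a linear combination of terms
\[
\Bigl(\frac{\pa_xw_1}{\mu_1}w_2-w_1\frac{\pa_xw_2}{\mu_2}\Bigr)w_3
=\frac1t\Bigl(\frac{\Gamma w_1}{\mu_1}w_2-w_1\frac{\Gamma w_2}{\mu_2}\Bigr)w_3.
\]
Here $\mu_a$ is the mass of $w_a$, the factors $w_1,w_2$ carry no derivative, and $w_3$ carries at most one. It suffices to consider $G=t^{-1}(\Gamma w_1)w_2w_3$. The first bound follows from
\[
t\|G\|_1\le\|\Gamma w_1\|_2\|w_2\|_2\|w_3\|_\infty\le C\delta^3t^{-1/4}.
\]
For the second, we use $i\mu_2xw_2=t\pa_xw_2-\Gamma w_2$ to write
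\[
\Gamma_{m_j}G=\pa_x\bigl((\Gamma w_1)w_2w_3\bigr)-\frac{m_j}{\mu_2}(\Gamma w_1)\bigl(\pa_xw_2-t^{-1}\Gamma w_2\bigr)w_3.
\]
After commuting $\pa_x$ with $\Gamma$, all terms are covered by \eqref{multi} except two. For these we have $t\|w_1w_2w_3\|_2\le C\delta^3$ and $\|(\Gamma w_1)(\Gamma w_2)w_3\|_2\le\|\Gamma w_1\|_{H^1}\|\Gamma w_2\|_2\|w_3\|_\infty\le C\delta^3$.
\end{proof}

Now let $G=w_1w_2w_3$ be a monomial of $F_j$ of mass $\mu\ne0,m_j$. By \eqref{change},
\begin{equation}\label{beta}
t\,\cG_{m_j}G=e^{i\omega\zeta^2}\beta,\qquad\beta(t,\xi)=c(m_j,\mu)\,t\,(\cG G)(m_j\xi/\mu),\qquad\omega\ne0.
\end{equation}
Differentiating the phase in $\xi$ costs the factor $t\xi$. We recover it by an integration by parts in time, after averaging $\beta$ over one wavelength.

\begin{lem}\label{lem_key}
We have $\|\pa_\xi\beta\|_{t,\lambda}\le C\delta^2X_\lambda$ and
\begin{equation}\label{normal}
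t\xi e^{i\omega\zeta^2}\beta=t\pa_tS_1+S_2+R,
\end{equation}
where $S_1,S_2,R$ do not depend on $\lambda$ and
\[
\|S_1\|_{t,\lambda}+\|S_2\|_{t,\lambda}\le Cf_\lambda,\quad
\|R\|_{t,\lambda}\le C\delta^2X_\lambda,\quad
|S_1|+|S_2|+|R|\le CDt^{1/2}\jb\zeta^{1/2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: bounds for $\beta$.} The bound for $\pa_\xi\beta$ follows from \eqref{inter} and \eqref{multi}. Consider the product in \eqref{product}. If no factor carries a derivative, it is at most $\|\alpha\|_\infty^3\le\eps^{-1}\eta^3$ in modulus. Otherwise it is at most
\[
C\delta^3\min(|\xi|,1)\le C\eps^2t^{-1/8}\jb\zeta^{1/4}.
\]
Under (a$'$) the monomial $G$ carries a derivative. So \eqref{product} with $\lambda=0$ gives, in all cases,
\begin{equation}\label{b0}
|\beta|\le CD\jb\zeta^{1/4}.
\end{equation}

\emph{Step 2: the time derivative.} We claim that $t\pa_t\beta=t^{-1}\pa_\xi\beta_1+\beta_2$ with
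\begin{equation}\label{b12}
\|\beta_1\|_{t,\lambda}\le C\delta^2X_\lambda,\qquad
\int_0^1|\beta_2(t,\xi+yh)|\,dy\le CD\jb\zeta^{1/4}\quad\text{for }|\zeta|\ge2.
\end{equation}
We start from the identity
\[
\cL_\mu=\frac{\Gamma_\mu^2}{2\mu t^2}+\frac i{2t}+\Bigl(i\pa_t+\frac{ix}t\pa_x+\frac{\mu x^2}{2t^2}\Bigr).
\]
The operator in parentheses obeys the same Leibniz rule as $\Gamma_\mu$. Therefore
\[
it\pa_t(t\,\cG G)=t\,\cG_\mu\cL_\mu(tG)
=\cG_\mu\Bigl[\frac{\Gamma^2G}{2\mu}+\sum_{a=1}^3\Bigl(t^2\cL w_a-\frac{\Gamma^2w_a}{2\mu_a}\Bigr)\prod_{b\ne a}w_b\Bigr].
\]
Up to the order of the factors, the bracket is a linear combination of terms
\[
\Gamma_\mu\bigl((\Gamma w_1)w_2w_3\bigr),\qquad(\Gamma w_1)(\Gamma w_2)w_3,\qquad t^2H.
\]
Here $H$ is a product of five factors, obtained by using \eqref{nls}, and it carries a derivative if $G$ does. The terms of the first kind give $t^{-1}\pa_\xi\beta_1$, and \eqref{multi} bounds $\beta_1$. The remaining terms form $\beta_2$. Those of the second kind contribute at most
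\[
C\|\Gamma w_1\|_2\|\Gamma w_2\|_2\|w_3\|_\infty\le C\delta^2t^{-1/4}X_0\le CD
\]
in $L^\infty$. If $H$ has non-zero mass, its contribution is at most $CD\jb\zeta^{1/4}$, by \eqref{change} and the argument of Step~1. If $H$ has mass zero, then $t\pa_xH=\Gamma_0H$, so its contribution $g$ satisfies
\[
\|\xi g\|_2\le Ct\|\Gamma_0H\|_2\le C\delta^4t^{-1}X_0.
\]
For $|\zeta|\ge2$ we have $h\le|\xi|/2$, and hence
\[
\int_0^1|g(\xi+yh)|\,dy\le2h^{-1/2}|\xi|^{-1}\|\xi g\|_2\le Ct^{3/4}\|\xi g\|_2\le CD.
\]
This proves \eqref{b12}.

\emph{Step 3: the decomposition.} For every $\phi\in C_0^\infty(0,1)$, integration by parts in $y$ gives
\begin{equation}\label{Mrules}
\begin{gathered}
M_\phi\pa_\xi=-h^{-1}M_{\phi'},\qquad
\pa_\xi M_\phi=-h^{-1}\bigl(M_{\phi'}+(\pa_\xi h)M_{(y\phi)'}\bigr),\\
t\pa_tM_\phi=M_\phi\,t\pa_t+a_0(\zeta)M_{(y\phi)'},\qquad a_0(\zeta)=\tfrac12\bigl(1+\zeta^2\jb\zeta^{-2}\bigr).
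\end{gathered}
\end{equation}
Fix such a $\phi$ with integral $1$ and put $\tilde\phi(y)=\int_y^1\phi$. Then $\beta=M_\phi\beta-hM_{\tilde\phi}\pa_\xi\beta$. Let $\chi=\chi(\zeta)$ be smooth, equal to $0$ for $|\zeta|\le2$ and to $1$ for $|\zeta|\ge3$. Using \eqref{Mrules} and $t\xi h=\zeta/\jb\zeta$, we find that \eqref{normal} holds with
\begin{align*}
S_1&=\frac{\chi e^{i\omega\zeta^2}}{i\omega\xi}M_\phi\beta,\\
S_2&=t\xi(1-\chi)e^{i\omega\zeta^2}M_\phi\beta-\frac{e^{i\omega\zeta^2}}{i\omega\xi}\Bigl(\frac{\zeta\chi'}2M_\phi\beta+\chi a_0M_{(y\phi)'}\beta+\chi M_\phi\beta_2\Bigr),\\
R&=e^{i\omega\zeta^2}\Bigl(-\frac\zeta{\jb\zeta}M_{\tilde\phi}\pa_\xi\beta+\frac{\chi\jb\zeta}{i\omega\zeta}M_{\phi'}\beta_1\Bigr).
\end{align*}
Lemma~\ref{lem_op} gives the bound for $\|R\|_{t,\lambda}$. The Schwarz inequality gives $|R|\le Ch^{-1/2}\delta^2X_0\le CDt^{1/2}\jb\zeta^{1/2}$. By \eqref{b0}, \eqref{b12} and \eqref{Mrules}, both $S=S_1$ and $S=S_2$ satisfy
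\[
|S|+h|\pa_\xi S|\le CDt^{1/2}\jb\zeta^{-3/4}.
\]
In particular $\|S\|_2\le CDt^{1/4}$, which suffices if $t\lambda^2\le1$. If $t\lambda^2\ge1$, we take $g_0=\chi(\xi/\lambda)S$ and $g_1=S-g_0$. Then $g_1$ is supported in $|\xi|\le3\lambda$, and $|\xi g_1|+t^{-1}|\pa_\xi g_1|\le CD\jb\zeta^{1/4}$. Integration yields $\|g_0\|_2+\lambda^{-1}[g_1]\le CDt^{1/4}(t\lambda^2)^{-1/8}$.
\end{proof}

We now integrate $it\pa_t\pa_\xi\alpha_j=t\pa_\xi\cG_{m_j}F_j$ against $dt/t$. We use \eqref{multi} for the monomials of mass $m_j$ and Lemma~\ref{lem_null} for $F_j^0$. For the other monomials we apply Lemma~\ref{lem_key} to
\[
\pa_\xi(e^{i\omega\zeta^2}\beta)=e^{i\omega\zeta^2}\pa_\xi\beta+2i\omega t\xi e^{i\omega\zeta^2}\beta.
\]
Since $\|\cdot\|_{t,\lambda}\le\|\cdot\|_{t',\lambda}$ for $t'\le t$, and $X_\lambda(1)+f_\lambda(1)\le C\eps$, we arrive at
\begin{equation}\label{gron}
X_\lambda(t)\le C\eps t^\gamma+Cf_\lambda(t)+C\int_1^t\bigl(f_\lambda(t')+\delta^2X_\lambda(t')\bigr)\frac{dt'}{t'}.
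\end{equation}
If $W>0$ and $t^{-1/16}W$ is non-decreasing, then $\int_1^tW\,dt'/t'\le16W(t)$. So we may divide \eqref{gron} by such a $W$, take the supremum over $[1,T]$, and absorb the terms $C\delta^2\sup(X_\lambda/W)$.

We do this first with $\lambda=0$ and $W=\eps t^{1/8}+\iota\eps^{-1}\eta^3t^{1/4}$, for which $f_0\le W+\delta^2X_0$. The result is
\begin{equation}\label{X0}
t^{-1/4}X_0\le C(\eps t^{-1/8}+\iota\eps^{-1}\eta^3),\qquad\text{and so}\quad D\le C\eps\eta.
\end{equation}
Together with \eqref{high}, this proves (i). Next we take $W=\eta\,t^{1/4}(1+t\lambda^2)^{-1/8}$. By \eqref{X0} we have $\eps t^\gamma+f_\lambda\le CW$, whence
\begin{equation}\label{Xl}
t^{-1/4}X_\lambda\le C\eta\,(1+t\lambda^2)^{-1/8}.
\end{equation}

\subsection{Estimates for $\alpha_j$}
At $\xi=0$, the formulas \eqref{change}, \eqref{product} and Lemma~\ref{lem_null} give
\[
|t\,\cG_{m_j}F_j(0)-q_j(\alpha(t,0))|\le C\delta^2t^{-1/4}X_0+C\eps^2t^{-1/4}.
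\]
With \eqref{X0}, this proves (iii).

Let $\xi\ne0$, $t\ge t_\xi$ and $\lambda=\min(|\xi|,1)$. Then $\zeta^2\ge t\lambda^2\ge1$. For the monomials of mass $m_j$ we use \eqref{product} and \eqref{Xl}, and for $F_j^0$ we use Lemma~\ref{lem_null}. For the other monomials, \eqref{normal} gives
\[
e^{i\omega\zeta^2}\beta=t\pa_t\Bigl(\frac{S_1}{t\xi}\Bigr)+\frac{S_1+S_2+R}{t\xi},\qquad
\frac{|S_1|+|S_2|+|R|}{t|\xi|}\le C\eps\eta\,|\zeta|^{-1/2}.
\]
Altogether,
\[
it\pa_t(\alpha-\sigma)=\pr(\xi;\alpha)+\rho,\qquad|\sigma|+|\rho|\le C\eps\eta(t)(t\lambda^2)^{-1/8}\le Cr(t),
\]
where $r(t)=\eps\eta(t_\xi)\jb\xi^{-\kappa}(t/t_\xi)^{-1/8}$. Under (a$'$) we have $q=\pr(0;\cdot)$. So (iii) gives the same statement for $\xi=0$, with $\sigma=0$ and $t_\xi$ replaced by $1$.

We compare $\alpha$ with an exact solution of \eqref{odeY}, in the spirit of \cite{KS}. Solve \eqref{odeY} backward from the value $\alpha(t_1,\xi)$ at $\tau=\log(t_1/t_\xi)$, and let $\Delta(t)=|\alpha(t,\xi)-Y(\log(t/t_\xi))|$. On the ball $|Y|\le2\delta\jb\xi^{-2}$, the Lipschitz constant of $\pr(\xi;\cdot)$ is at most $C\delta^2$. As long as $Y$ stays in this ball,
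\[
\Delta(t)\le Cr(t)+C\delta^2\int_t^{t_1}\Delta(t')\frac{dt'}{t'}.
\]
Since $\int_t^\infty r\,dt'/t'=8r(t)$, we get $\Delta\le Cr\le\frac12\delta\jb\xi^{-2}$ for small $\eps$. Hence $Y$ stays in the ball down to $\tau=0$, and (iv) follows. This completes the proof of Proposition~\ref{prp}.\qed

%------------------------------------------------------------------
\section{Proof of the main theorems}\label{sec_proof}
%------------------------------------------------------------------
Theorem~\ref{thm_main} follows from Lemma~\ref{lem_R} and Theorems~\ref{thm_suff} and \ref{thm_nec}. We prove the other three theorems in turn.

\subsection{Proof of Theorem \ref{thm_suff}}
We use the standard local theory, which needs no structural condition.

\begin{lem}[{\cite[Lemma 6.1]{LS}}]\label{lem_local}
There is $\eps_2>0$ with the following property. For each $M>0$ there is $\tau^*>0$ such that, if $t_0\ge0$ and $\psi\in H^3\cap H^{2,1}$ satisfy
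\[
\|\psi\|_{H^1}\le\eps_2,\qquad\sum_j\Bigl(\|\psi_j\|_{H^3}+\Bigl\|\Bigl(x+\frac{it_0}{m_j}\pa_x\Bigr)\psi_j\Bigr\|_{H^2}\Bigr)\le M,
\]
then the system in \eqref{nls} has a unique solution in $C([t_0,t_0+\tau^*];H^3\cap H^{2,1})$ with $u(t_0)=\psi$.
\end{lem}

We take $\theta=1$ if (R$_1$) holds and $\theta=0$ otherwise. Suppose that $E(T)\le\eps^{2/3}$. We shall show that $E(T)\le C\eps$. The labels (i)--(iv) refer to Proposition~\ref{prp}.

First, $|\alpha(t,0)|\le C\eta(t)$. Under (Z$_1$) this follows from (ii), (iii) and Lemma~\ref{lem_Z}. If (Z$_1$) fails, then (a$'$) holds and $q=\pr(0;\cdot)$, so that (R$_1$) fails and $\theta=0$. The bound then follows from (ii), (iv) and (R$_0$). For $t\ge1$ and $|\xi|\le t^{-1/2}$, we deduce from (i) that
\[
|\alpha(t,\xi)|\le|\alpha(t,0)|+t^{-1/4}\|\pa_\xi\alpha(t)\|_2\le C\eta(t).
\]
For $|\xi|\ge1$ we have (ii) and $\eps|\xi|^{-1}\le C\eta(t_\xi)$. Thus, for every $\xi\ne0$,
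\begin{equation}\label{early}
|\alpha(t,\xi)|\le C\jb\xi^{-\kappa}\min\{\eps,\jb\xi\eta(t)\}\qquad(t\le t_\xi).
\end{equation}

For $t>t_\xi$ we apply (iv) with $t_1=t$. Then $|Y(0)|$ obeys the bound \eqref{early} at the time $t_\xi$. Since $\kappa\ge n+2$, the condition (R$_0$) gives
\[
\jb\xi^2|\alpha(t,\xi)|\le C\eps,\qquad\jb\xi|\alpha(t,\xi)|\le C\eta(t_\xi).
\]
If $\theta=1$, then (R$_1$) also gives $|\alpha(t,\xi)|\le C(\log(t/t_\xi))^{-1/2}$. In this case $\eta(t)^{-2}=\eta(t_\xi)^{-2}+\log(t/t_\xi)$. So $|\alpha(t,\xi)|\le C\eta(t)$ for either value of $\theta$. Under (R$_2$) the same argument gives $\jb\xi|\alpha(t,\xi)|\le C\eta(t)$. Together with (i), these bounds prove $E(T)\le C\eps$.

The function $E$ is continuous and $E(0)\le C\eps$. For small $\eps$ we therefore have $E\le C\eps$ on the whole interval of existence. In particular $\|u(t)\|_{H^1}+B(t)\le C\eps$, so Lemma~\ref{lem_local} shows that the solution is global and unique. By Lemma~\ref{lem_point} and (i),
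\[
\sqrt t\,\|u(t)\|_\infty\le\|\alpha(t)\|_\infty+Ct^{-1/4}\|\pa_\xi\alpha(t)\|_2\le C\eta(t)\qquad(t\ge1).
\]
This proves (D$_\theta^s$). Finally $\|u(t)\|_2=\|\alpha(t)\|_2$, so the $L^2$ statements follow from the pointwise bounds on $\alpha$ and dominated convergence.\qed

\subsection{Proof of Theorem \ref{thm_nec}}\label{sec_nec}
Assume (D$_\theta^s$). In particular, small solutions satisfy $\|u(t)\|_\infty\le C\|\varphi\|_{(s)}(1+t)^{-1/2}$.

\medskip\noindent\emph{Step 1: the condition {\rm(N)}.}
Suppose that $p_j^0\not\equiv0$. Then $p_j^0(\xi_0;Y_0)\ne0$ for some $\xi_0>0$ and $Y_0\in\C^N$. Take a non-zero $a\in C_0^\infty(0,\infty)$, $a\ge0$, and put $b_\mu(\xi)=p_j^\mu(\xi;a(\xi)Y_0)$. If the support of $a$ is close enough to $\xi_0$, then
\[
I:=\int_0^\infty\xi^{-1/2}b_0(\xi)\,d\xi\ne0.
\]
Let $v$ be the free solution with profile $a(\xi)Y_0$. Let $u$ solve \eqref{nls} with the Schwartz data $\varphi=\eps v(0)$. In this step the constants may depend on $v$. We put $L=\eps^{-6}$.

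As long as \eqref{small} holds and $\int_0^t\|u\|_{W^{2,\infty}}^2dt'\le1$, Lemma~\ref{lem_energy} gives $\|u\|_{H^{50}}\le C\eps$. Interpolating with the assumed decay, we get
\[
\|u\|_{W^{2,\infty}}\le C\|u\|_\infty^{95/99}\|u\|_{H^{50}}^{4/99}\le C\eps(1+t)^{-23/48}.
\]
By continuity these bounds hold on $[0,L^2]$ for small $\eps$, and $\int_0^{L^2}\|u\|_{W^{2,\infty}}^2dt\le C\eps^{3/2}$. The Duhamel formula then gives $\|u-\eps v\|_{H^1}\le C\eps^{5/2}$ on this interval, and so
\begin{equation}\label{picard}
\int_0^{L^2}\|F_j(u,\pa_xu)-\eps^3F_j(v,\pa_xv)\|_2\,dt\le C\eps^4.
\end{equation}
Take a non-zero $\phi\in C_0^\infty(1,2)$, $\phi\ge0$, and test the equation against $\phi_L(x)=L^{-1/2}\phi(x/L)$. The assumed decay gives
\begin{align*}
\Bigl|\int_0^{L^2}\!\!\int F_j(u,\pa_xu)\phi_L\,dxdt\Bigr|
&\le\|u(L^2)\|_\infty\|\phi_L\|_1+\|\varphi\|_1\|\phi_L\|_\infty+C\|\phi_L''\|_1\int_0^{L^2}\|u\|_\infty dt\\
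&\le C\eps L^{-1/2}=C\eps^4.
\end{align*}
By \eqref{picard}, the integral $K_L=\int_0^{L^2}\!\int F_j(v,\pa_xv)\phi_L\,dxdt$ tends to $0$ as $L\to\infty$.

We now compute this limit directly. Since $v(0)$ is a Schwartz function, we have $\|(\cV_{m_k}-\cG_{m_k})\pa_x^lv_k\|_2\le C/t$. Therefore
\[
F_j(v,\pa_xv)=\mathbf 1_{\{t\ge1\}}\,t^{-3/2}\sum_\mu e^{i\mu x^2/2t}b_\mu(x/t)+r(t,x),\qquad r\in L^1(0,\infty;L^2).
\]
The contribution of $r$ to $K_L$ tends to $0$, because $\phi_L\to0$ weakly in $L^2$. In the other terms $t$ is comparable to $L$, and the substitution $\xi=x/t$ turns them into
\[
\int x^{-1/2}\phi_L(x)\int_0^\infty e^{i\mu x\xi/2}\xi^{-1/2}b_\mu(\xi)\,d\xi\,dx.
\]
For $\mu\ne0$ this tends to $0$ by the Riemann--Lebesgue lemma. Hence $K_L\to I\int y^{-1/2}\phi(y)dy\ne0$. This contradiction proves (N).

\medskip\noindent\emph{Step 2: bounds up to the time $\exp(\tau_0/\eps^2)$.}
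We can now use Proposition~\ref{prp}, and we do so with $\eta\equiv\eps=\|\varphi\|_{(s)}$. Fix $\tau_0>0$. Suppose that $T\le T_\eps:=\exp(\tau_0/\eps^2)$ and $E(T)\le\eps^{2/3}$. By (D$_\theta^s$), Lemma~\ref{lem_point} and (i),
\begin{equation}\label{known}
\|\alpha(t)\|_\infty\le C\eps(1+\theta\eps^2\log t)^{-1/2}+C\eps^2\qquad(1\le t\le T),
\end{equation}
with $C$ independent of $\tau_0$. With (ii), this gives $\jb\xi^2|\alpha|\le C\eps^{3/4}$ for $|\xi|\le\eps^{-1/8}$.

Let $|\xi|\ge\eps^{-1/8}$. For $t\le t_\xi$ we have (ii). For $t>t_\xi$, the solution $Y$ in (iv) satisfies $|Y(0)|\le C\eps|\xi|^{-2}$. So \eqref{crude} gives, for $\tau\le\tau_0\eps^{-2}$,
\[
|Y(\tau)|^{-2}\ge\eps^{-2}\bigl(c|\xi|^4-C\tau_0|\xi|^3\bigr)\ge\tfrac c2\,\eps^{-2}|\xi|^4
\]
if $\eps$ is small depending on $\tau_0$. Altogether $E(T)\le C\eps^{3/4}$. By continuity, $E(T_\eps)\le\eps^{2/3}$ for small $\eps$. Thus (i)--(iv) and \eqref{known} hold up to $T_\eps$, and so does
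\begin{equation}\label{slow}
|\pa_t\alpha|\le C\|F\|_1\le C\eps^2.
\end{equation}

\medskip\noindent\emph{Step 3: the conditions {\rm(R$_\theta$)} and {\rm(Z$_\theta$)}.}
Fix $\xi\in\R$ and $Y_0\ne0$. Let $\psi$ be the data whose profile at $t=0$ is $e^{-(\cdot-\xi)^2}Y_0$. Then $\|\psi\|_{(s)}\le C\jb\xi^s|Y_0|$. The conditions to be proved are invariant under the scaling of the ordinary differential equations. We may therefore multiply $Y_0$ by a positive number so that $\|\psi\|_{(s)}=1$. We take $\varphi=\eps\psi$ and let $\eps\to0$.

Suppose $\xi\ne0$, and let $Y^\eps$ be given by (iv) with $t_1=T_\eps$. Then $y^\eps(\tau)=\eps^{-1}Y^\eps(\tau/\eps^2)$ solves \eqref{odeY} on $[0,\tau_0-\eps^2\log t_\xi]$. By (iv), \eqref{slow} and \eqref{known},
\[
y^\eps(0)\to Y_0,\qquad|y^\eps(\tau)|\le C(1+\theta\tau)^{-1/2}+C\eps.
\]
Since $\tau_0$ is arbitrary, the solution of \eqref{odeY} with $Y(0)=Y_0$ is global and
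\begin{equation}\label{limit}
|Y(\tau)|\le C(1+\theta\tau)^{-1/2},
\end{equation}
where $C$ is independent of $\xi$ and $Y_0$. As $1\le C\jb\xi^s|Y_0|$, this gives (R$_0$) with $n=s$, and (R$_1$) if $\theta=1$. The value $\xi=0$ is included by continuous dependence on $\xi$.

Finally, take $\xi=0$ in the choice of $\psi$, and put $z^\eps(\tau)=\eps^{-1}\alpha(e^{\tau/\eps^2},0)$. By (iii) and \eqref{slow},
\[
z^\eps(\tau)=Y_0-i\int_0^\tau q(z^\eps)\,d\tau'+O(\eps+\tau_0\eps^{1/3}),\qquad0\le\tau\le\tau_0.
\]
These functions are uniformly bounded by \eqref{known}. By the Gronwall lemma they converge uniformly to the solution of \eqref{odeZ} with $Z(0)=Y_0$. This solution is therefore global and obeys the bound \eqref{limit}, which gives (Z$_\theta$).\qed

\subsection{Proof of Theorem \ref{thm_counter}}
Put $b=1/3$. The two monomials in \eqref{counter} have masses $1\pm b$ and coefficients $\sqrt{1\pm b}$. So $p^0=\pr=0$ and $q(Z)=(0,2\re(Z_1^2)Z_2)$. The flow of $q$ preserves $|Z|$, and (N), (R$_0$), (Z$_0$) hold. We shall see that the next term in the equation at $\xi=0$, which is of degree five, produces growth.

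Suppose that (D$_0^s$) holds. Since $\pr=0$, Step~2 of Section~\ref{sec_nec} works with no restriction on $T$. Take $\varphi=\eps\psi$ with a fixed Schwartz function $\psi$, $\|\psi\|_{(s)}=1$, such that $\alpha_2(0,0)\ne0$ and $\alpha_1(0,0)^2=ir$ with $r>0$. Then $r\simeq\eps^2$. The solution stays in the Schwartz class, because $u_1$ is free and the equation for $u_2$ is linear. Put $v_j=\cV_{m_j}u_j$ and $e(t)=\eps t^{-1/8}+\eps^2$. For $t\ge1$ we have
\begin{equation}\label{vj}
|v_j|\le C\eps,\quad t^{-1/4}\|\pa_\xi v_j\|_2\le Ce(t),\quad
\|\pa_\xi v_1\|_2\le C\eps,\quad|v_1^2-ir|\le C\eps^2t^{-1/8}\jb\zeta^{1/4}.
\end{equation}
Here we used $\pa_\xi\cV_\mu=\cV_\mu\Gamma_\mu$, (i), Lemma~\ref{lem_point}, and the fact that $\alpha_1$ does not depend on $t$.

For $\mu\in[1/3,5/3]$, let
\[
I_\mu[f]=\sqrt{\frac{\mu t}{2\pi i}}\int e^{i\mu t\xi^2/2}f(\xi)\,d\xi=f(0)+\int k(\sqrt\mu\,\zeta)\,\pa_\xi f(\xi)\,d\xi.
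\]
Here $k$ is odd and $k(z)=(2\pi i)^{-1/2}\int_z^\infty e^{iy^2/2}dy$ for $z>0$. We have $|k(z)|\le C\jb z^{-1}$ and $|k(\sqrt\mu z)-k(\sqrt{\mu'}z)|\le C\min\{|\mu-\mu'||z|,|z|^{-1}\}$. By the Schwarz inequality, the H\"older norm in $\mu$ therefore satisfies
\begin{equation}\label{holder}
\|I_\mu[f]-f(0)\|_{C^{1/4}_\mu}\le Ct^{-1/4}\|\pa_\xi f\|_2.
\end{equation}
Let $\Phi(t,\mu)=I_\mu[v_2]$, so that $\Phi(t,1)=\alpha_2(t,0)$. We use $\cV_1\cL_1=(i\pa_t+\frac1{2t^2}\pa_\xi^2)\cV_1$ and integrate by parts twice. For $|\mu-1|\le b$ this gives
\[
t\pa_t\Phi+\mu(\mu-1)\pa_\mu\Phi=H:=-i\bigl(g_+I_{\mu+b}[v_1^2v_2]+g_-I_{\mu-b}[\overline{v_1}^2v_2]\bigr),\qquad
g_\pm=\sqrt{\frac{(1\pm b)\mu}{\mu\pm b}}.
\]
We define a corrected value of $\alpha_2(t,0)$ by
\[
\Psi(t)=\Phi(t,1)+r\int_{1-b}^{1+b}\frac{\Phi(t,\mu)-\Phi(t,1)}{\mu(\mu-1)}\,d\mu.
\]
By \eqref{holder}, $\Psi=v_2(t,0)+O(e(t))$, so $\Psi$ is bounded. On the other hand,
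\[
t\Psi'=\Bigl\{H(t,1)-r\Phi(t,1+b)+r\Phi(t,1-b)\Bigr\}+r\int_{1-b}^{1+b}\frac{H(t,\mu)-H(t,1)}{\mu(\mu-1)}\,d\mu.
\]
The expression in braces equals $-iI_{1+b}[(v_1^2-ir)v_2]-iI_{1-b}[(\overline{v_1}^2+ir)v_2]$. It is $O(\eps^3t^{-1/8})$ by \eqref{vj} and $|k(z)|\le C\jb z^{-1}$. By \eqref{vj} and \eqref{holder}, $H=r(g_+-g_-)v_2(t,0)+O(\eps^2e(t))$ in $C^{1/4}_\mu$. Hence
\[
t\Psi'=c_0r^2\Psi+O(\eps^6+\eps^3t^{-1/8}),\qquad c_0=\int_{1-b}^{1+b}\frac{g_+-g_-}{\mu(\mu-1)}\,d\mu.
\]
Since $g_\pm^2=1\pm b(\mu-1)/(\mu\pm b)$, the integrand is positive, and $c_0>0$. Integrating and using \eqref{slow}, we obtain
\[
t^{-c_0r^2}\Psi(t)=\Psi(1)+O(\eps^2)=\alpha_2(0,0)+O(\eps^2)
\]
uniformly in $t\ge1$. As $|\alpha_2(0,0)|\simeq\eps$, the function $\Psi$ is unbounded for small $\eps$. This is a contradiction.\qed

%------------------------------------------------------------------
\appendix
\section{Proof of Lemma \ref{lem_lin}}
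%------------------------------------------------------------------
We use the weight of \cite{HNP}, \cite{LS}, placed in a quadratic form. We may assume that $v$ is smooth in $x$. Indeed, $Q_{jk}$ is Lipschitz in $x$, so by the Friedrichs lemma mollifying $v$ changes $f$ by a term that tends to $0$ in $L^1(0,T;L^2)$.

Let $S=\sgn(-i\pa_x)$. Calder\'on's commutator estimate \cite{Cal} states that
\begin{equation}\label{cal}
\|[w,|\pa_x|]g\|_2+\|\pa_x[w,S]g\|_2\le C\|\pa_xw\|_\infty\|g\|_2.
\end{equation}
Let $w$ run over the functions $\pa_x^l\sh u_k$ with $l\le1$. With a constant $K$ to be chosen, put
\[
\Theta(t,x)=K\sum_w\int_{-\infty}^x|w(t,y)|^2dy,\qquad T_j=1-\frac{m_j}2(\Theta S+S\Theta),\qquad
\mathcal E=\sum_j\jb{T_jv_j,v_j}_{L^2}.
\]
By \eqref{small}, $\|\Theta\|_{W^{1,\infty}}\le CK\eps_*^2$. If $K\eps_*^2$ is small, then $\mathcal E\simeq\|v\|_2^2$, and the norm of $T_j$ on $H^{1/2}$ is at most $2$. By \eqref{cal}, we also have $\|\pa_x[w,T_j]g\|_2\le C\|w\|_{W^{1,\infty}}\|g\|_2$.

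Let $U=\|u\|_{W^{2,\infty}}^2$. If $w$ has mass $\mu$, then
\[
\pa_t|w|^2=-\mu^{-1}\pa_x\im(\overline w\pa_xw)+2\im(\overline w\cL_\mu w),\qquad\|\overline w\cL_\mu w\|_1\le C\|u\|_{H^1}^2U.
\]
Hence $\|\pa_t\Theta\|_\infty+\|\pa_x^2\Theta\|_\infty\le CKU$. Using $[\Theta,\pa_x^2]=-2(\pa_x\Theta)\pa_x-\pa_x^2\Theta$, we find
\[
\mathcal E'=-K\sum_{j,w}\re\jb{w|\pa_x|v_j,wv_j}_{L^2}+2\sum_j\im\jb{\cL_{m_j}v_j,T_jv_j}_{L^2}+O(U\|v\|_2^2).
\]
By \eqref{cal}, the first term is $-K\mathcal D+O(U\|v\|_2^2)$, where $\mathcal D=\sum_{j,w}\||\pa_x|^{1/2}(wv_j)\|_2^2$. Each $Q_{jk}$ is a linear combination of products $w_1w_2$, and
\[
\jb{w_1w_2\pa_x\sh v_k,T_jv_j}_{L^2}=\jb{\pa_x(w_1\sh v_k),T_j(\overline{w_2}v_j)}_{L^2}-\jb{w_1\sh v_k,\pa_x[\overline{w_2},T_j]v_j}_{L^2}+O(U\|v\|_2^2).
\]
The second term on the right is $O(U\|v\|_2^2)$. The first is at most $2\|w_1\sh v_k\|_{H^{1/2}}\|\overline{w_2}v_j\|_{H^{1/2}}$ in modulus. Since the family of functions $w$ is closed under conjugation, we conclude that
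\[
\mathcal E'\le(C_0-K)\mathcal D+C\bigl(U\|v\|_2^2+\|f\|_2\|v\|_2\bigr),
\]
where $C_0$ does not depend on $K$. We choose $K=C_0$ and then $\eps_*$ small. Integrating the resulting inequality for $\mathcal E^{1/2}$ proves the lemma.\qed

\end{document}
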